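\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\tw}{\boxtimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\labelenumi}{\alph{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Local Quantum Field Theories without Observables on Light Rays}
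\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wedge algebra and its translate along a light ray form a half-sided modular inclusion, whose relative commutant consists of the observables on a lightlike segment. We show that this relative commutant can be trivial for the hyperfinite factor of type III$_1$, and that this happens in strictly local quantum field theories. Starting from a theory in two dimensions, we form an infinite sequence of twisted tensor products with free fields, the twist at each step being given by the flip of two copies of the previous step. If the initial theory has the split property for wedges, the size of all local algebras is decided by a zero-one law. For rapidly growing masses of the free fields, one obtains Haag-Kastler nets with a mass gap, the Reeh-Schlieder property, Haag duality, additivity and hyperfinite algebras, in which only multiples of the identity are localized on lightlike segments. For bounded masses, one obtains hyperfinite wedge algebras without any local observables.
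\end{abstract}

\section{Introduction}

Half-sided modular inclusions describe light rays in operator-algebraic quantum field theory. If the algebra $\M$ of a wedge is shifted along its boundary by a lightlike vector $a$, the smaller algebra $\M(a)$ is mapped into itself by one half of the modular group of $\M$ \cite{Bor92}, and this property suffices to recover the translations \cite{Wie93,AZ05}. The relative commutant $\M\cap\M(a)'$ consists of the observables localized on the segment between the two edges. If the vacuum is cyclic for it, the inclusion is called \emph{standard} and defines a chiral conformal net \cite{GLW98}, a fact which underlies the conformal description of horizons \cite{GLRV01}. In the opposite case $\M\cap\M(a)'=\Cl1$, a proper inclusion is called \emph{singular}.

For a long time it was not known whether singular inclusions exist. The first one was built from free products by Longo, Tanimoto and Ueda \cite{LTU19}. Lechner and Scotford obtained examples by warped convolution \cite{LS22}, and singular inclusions of twisted Araki-Woods algebras were found by Correa da Silva and Lechner \cite{CL23}. These examples are remote from local quantum physics. The factor in \cite{LTU19} is an infinite free product and therefore not hyperfinite, in contrast to the wedge algebras of the familiar local models, and none of the examples is known to belong to a local net. Among local theories, free fields give standard inclusions, and chiral stress tensors provide observables on light rays. It has been argued that interacting theories in higher dimensions have no observables on null slabs \cite{BCFM15}, but a rigorous example does not seem to be available in any dimension. To our knowledge, two questions have thus remained open:
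\begin{itemize}
\item[Q1)] Is there a singular half-sided modular inclusion of hyperfinite type III$_1$ factors?
\item[Q2)] Can the lightlike inclusions of a strictly local theory be singular? Strict locality means here that the vacuum is cyclic for the algebra of every double cone.
\end{itemize}
In this paper, both questions are answered affirmatively.

Our method goes back to Grosse and Lechner \cite{GL08}. They deform a Wightman theory by twisting the tensor product of its test function algebra with a bicharacter of the energy-momentum. The twist leaves the Hilbert space, the vacuum and the translations as they are, and oppositely twisted fields in opposite wedges still commute. We use a bicharacter of two $\mathbb{Z}_2$-charges instead, and apply the twist infinitely often. With $\N_m$ the wedge algebra of the free field of mass $m$, the recursion is
\begin{align}\label{recursion}
 \M_{k+1}=(\M_k\ot\M_k)\tw\N_{m_k}\,.
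\end{align}
The two charges entering the twisted product $\tw$ are the flip of the two copies of $\M_k$ and the parity of the particle number of the free field.

The limit of this sequence has the following features. Its wedge algebra is hyperfinite if $\M_0$ is. An observable from the $k$-th step remains local only if it is dressed with a disorder operator of each later free field. In a double cone of width $r$, the effect of the $j$-th dressing is small once $m_jr$ is large, and for rapidly growing masses the infinite dressing converges in every double cone. A lightlike segment, however, has no width to which a mass could be compared. There all steps contribute equally, and no observable survives (Theorems \ref{thm:singular} and \ref{thm:main}). The initial theory is nevertheless reproduced to any desired accuracy above any given length scale. The price of the construction is that each mass occurs with infinite multiplicity, so we make no claim about theories satisfying a nuclearity condition.

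A single twist by internal charges is a known device. It appears in \cite{DLM11}, and Tanimoto showed that in two dimensions it preserves the split property for wedges and strict locality \cite{Tan14}. The disorder operators we use are those of M\"uger \cite{Mue98a}, based on the theory of Doplicher and Longo \cite{DL84}. What is added here is the iteration \eqref{recursion} and the analysis of its limit.

\medskip
The plan of the paper is the following. Section \ref{sec:setup} lists the assumptions on the undeformed theory, estimates the disorder operators of the free field, and defines the deformed theory. Section \ref{sec:product} is concerned with a single twisted product. In Section \ref{sec:deformed} we pass to the limit and determine the observables on light rays and in double cones. Section \ref{sec:conclusions} contains the conclusions.

\medskip
We work on two-dimensional Minkowski space, with right wedge $W=\{x:x^1>|x^0|\}$ and $e=(0,1)$. We write $x\prec y$ if $y-x\in W$, $x\preceq y$ if $y-x\in\overline W$, and $|a|=\sqrt{-a\cdot a}$ for $a\in W$. Hilbert spaces are separable, and scalar products are linear in the second entry. All vacuum vectors are denoted $\Om$ and all vacuum states $\om$.

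\section{Vacuum representations of twisted wedge algebras}\label{sec:setup}

\subsection{Assumptions on the undeformed theory}

A theory will be described by a \emph{Borchers triple} $(\M,U,\Om)$ on a Hilbert space $\Hil$. Here $U$ is a strongly continuous unitary representation of $\Rl^2$ with spectrum in the closed forward light cone, and $\Om$ is a unit vector spanning the space of $U$-invariant vectors. The von Neumann algebra $\M$ has $\Om$ as a cyclic and separating vector, and its translates $\M(x):=U(x)\M U(x)^*$ satisfy $\M(x)\subset\M$ for $x\in\overline W$. We often denote a triple by its algebra. For $x\preceq y$, we put
\begin{align}
 \A(x,y):=\M(x)\cap\M(y)'\,.
\end{align}
If $x\prec y$, this is the algebra $\A(O)$ of the double cone $O=\{z:x\prec z\prec y\}$, and $|y-x|$ is called the width of $O$.

By Borchers' theorem \cite{Bor92}, the modular unitaries $\Delta^{it}$ of $(\M,\Om)$ act on $U$ as Lorentz boosts, and the modular conjugation as the reflection $x\mapsto-x$. Thus $O\mapsto\A(O)$ is a local net which is covariant under the proper Poincar\'e group. For lightlike $a\in\overline W$, $a\neq0$, one has $\Delta^{it}\M(a)\Delta^{-it}=\M(e^{\pm2\pi t}a)$, so that $\M(a)\subset\M$ is half-sided modular. The continuity of $U$ gives $\M=\bigcap_{u\prec0}\M(u)$ and $\M(a)'=\bigcap_{a\prec v}\M(v)'$. Hence the relative commutant is the algebra of the segment $[0,a]$,
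\begin{align}\label{segment}
 \A(0,a)=\bigcap_{O\supset[0,a]}\A(O)\,.
\end{align}
Conversely, every half-sided modular inclusion comes from a one-parameter translation group with semibounded generator \cite{Wie93,AZ05}. It is called \emph{ergodic} if only multiples of $\Om$ are invariant under this group. An ergodic inclusion is the lightlike inclusion of a Borchers triple in which the second lightlike direction acts trivially.

If $\dim\Hil>1$, then $\M$ is a factor of type III$_1$ \cite{Dri75,Lon79}, see also \cite{Lec15}. We recall that hyperfiniteness, injectivity and semidiscreteness are equivalent, and are stable under commutants, tensor products and increasing unions \cite{Con76,Tak}. There is only one hyperfinite factor of type III$_1$ \cite{Haa87}.

\begin{definition}{\bf (Regular and graded triples)}\\
A Borchers triple is called regular if for all $x\prec y$ there is a type I factor between $\M(y)$ and $\M(x)$, and $\Om$ is cyclic for $\A(x,y)$. A grading of a triple is a selfadjoint unitary $V$ which commutes with $U$, fixes $\Om$ and normalizes $\M$.
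\end{definition}

The even and odd parts of an operator are $X_\pm:=\frac12(X\pm VXV)$. A regular triple is hyperfinite, because type I factors between $\M(e/l)$ and $\M(e/(l+1))$, $l=1,2,\dots$, form an increasing sequence generating $\M$. The next lemma is known \cite{DL84,Mue98a}, and we include the proof to have the precise properties at hand.

\begin{lemma}\label{lem:disorder}{\bf (Disorder operators)}\\
Let $\M$ be regular with grading $V$, let $x\prec y$, and put $\R:=\M(y)\vee\M(x)'$. There are a type I factor $\F$ with $\M(y)\subset\F\subset\M(x)$ and a selfadjoint unitary $\nu\in\F$ such that
\begin{enumerate}
\item $\nu$ commutes with $V$, and $\nu X\nu=VXV$ for all $X\in\F$,
\item $\nu$ normalizes $\R$ and $\R'=\A(x,y)$, and $\nu\Om$ lies in the natural cone of $(\R,\Om)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\in\M(y)$ and $X'\in\M(x)'$. By regularity, $XX'\mapsto X\ot X'$ extends to an isomorphism $\R\to\M(y)\ot\M(x)'$, and $\Om$ is cyclic and separating for $\R$. The faithful normal state $XX'\mapsto\om(X)\om(X')$ is therefore given by a unique vector $\xi$ in the natural cone. This vector is cyclic and separating, and has the same natural cone as $\Om$ \cite[Sect.~2.5.4]{BR87}. Hence $YXX'\xi:=X\Om\ot X'\Om$ defines a unitary $Y:\Hil\to\Hil\ot\Hil$ with $YXX'Y^*=X\ot X'$.

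A unitary which normalizes $\R$ and fixes $\Om$ or $\xi$ preserves the cone. Applied to $V$, this gives $V\xi=\xi$ and thus $YV=(V\ot V)Y$. Now
\[
 \F:=Y^*(\B(\Hil)\ot1)Y\,,\qquad \nu:=Y^*(V\ot1)Y
\]
have all the stated properties, the last one because $\nu\xi=\xi$.
\end{proof}

\subsection{The auxiliary free field}

Let $\N=\N_m$ be the wedge algebra of the free neutral scalar field of mass $m>0$ on its Fock space $\K$, graded by the parity $\Gamma$ of the particle number. This triple is regular \cite{BL04}. Its disorder operators will be denoted $\mu$, and the corresponding type I factors $\G$.

We need a measure for the vacuum correlations of odd operators across a distance $a\in\overline W\setminus\{0\}$. Let $\R_-(a)$ be the $\sigma$-weakly closed linear span of all products $nn'$ with odd $n\in\N(a)$ and arbitrary $n'\in\N'$, and define
\begin{align}\label{kappa}
 \kappa_m(a):=\sup\{\,|\om(b)|\,:\,b=b^*\in\R_-(a),\ \|b\Om\|\leq1\,\}\,.
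\end{align}

\begin{lemma}\label{lem:kappa}{\bf (Correlations and disorder operators of the free field)}
\begin{enumerate}
\item $0<\kappa_m(a)\leq1$. For lightlike $a$, this number does not depend on $m$. For $a\in W$, it has the form $\kappa_m(a)=\kappa(m|a|)$ with a non-increasing function $\kappa$.
\item The disorder operator $\mu$ for $x\prec y$ satisfies $\kappa_m(y-x)\leq\|\mu\Om-\Om\|\leq2\kappa_m(y-x)$.
\item $\kappa(r)\to0$ as $r\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The upper bound is the Cauchy-Schwarz inequality. If $\kappa_m(a)=0$, then $\om$ vanishes on the selfadjoint space $\R_-(a)$. As $\N'\Om$ is dense and $\Om$ is separating for $\N(a)$, all odd elements of $\N(a)$ would vanish, contradicting $\Gamma\neq1$.

In the rapidity representation, $\N_m$, $\Gamma$ and $\Om$ do not depend on $m$, and $U_m(a)=U_1(ma)$. Boosts preserve $\N$, $\Gamma$ and $\Om$. Hence $\kappa_m(a)=\kappa_1(\Lambda ma)$ for every boost $\Lambda$. For lightlike $a$ we can arrange $\Lambda ma=a$, and for $a\in W$ we can arrange $\Lambda ma=m|a|e$. Finally, $\R_-(re)$ decreases with $r$.

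b) We may take $x=0$ and write $\kappa=\kappa_m(y)$. The automorphism $\beta:=\mathrm{Ad}\,\mu$ of $\R=\N(y)\vee\N'$ acts by $\beta(nn')=\Gamma n\Gamma n'$, so $\R_-(y)=\{b\in\R:\beta(b)=-b\}$. For selfadjoint $b$ in this space, $b\mu=-\mu b$ implies
\[
 2|\om(b)|=|\mathrm{Re}\,\langle b(\Om+\mu\Om),\Om-\mu\Om\rangle|\leq2\,\|b\Om\|\,\|\Om-\mu\Om\|\,,
\]
which is the first inequality.

For the second one, we use two facts about Uhlmann's transition probability $P(\varphi,\psi)$ of normal states on a von Neumann algebra. It equals the infimum of $\varphi(X)\psi(X^{-1})$ over all positive invertible $X$ \cite{Alb83}, and it is at most the scalar product of the vectors representing $\varphi$ and $\psi$ in the natural cone \cite{Rag82}. We apply this to $\om$ and $\om\circ\beta$, which are represented by $\Om$ and $\mu\Om$.

Let $X\in\R$ be positive and invertible. Its spectral measures in these two states can be written as $(1+h)\rho$ and $(1-h)\rho$, with a probability measure $\rho$ and a real Borel function $|h|\leq1$. With $s:=\int h^2d\rho$, the Cauchy-Schwarz inequality gives
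\[
 \om(X)\,\om(\beta(X^{-1}))\geq\Big(\int\sqrt{1-h^2}\,d\rho\Big)^2\geq(1-s)^2\,.
\]
Put $H:=h(X)$ and $b:=\frac12(H-\beta(H))\in\R_-(y)$, so that $\om(b)=s$. The state $\bar\om:=\frac12(\om+\om\circ\beta)$ is $\beta$-invariant and agrees with $\om$ on the $\beta$-invariant element $b^2$. Therefore $\|b\Om\|^2=\bar\om(b^2)\leq\bar\om(H^2)=s$. By \eqref{kappa} we get $s\leq\kappa\sqrt s$, that is, $s\leq\kappa^2$. It follows that $\langle\Om,\mu\Om\rangle\geq(1-\kappa^2)^2\geq1-2\kappa^2$, and hence $\|\mu\Om-\Om\|^2\leq4\kappa^2$.

c) Let $m=1$, $r\geq1$ and $\R_r:=\N(re)\vee\N'$. The automorphism from b) for the distance $re$ is the restriction to $\R_r$ of the automorphism $\beta$ of $\R_1$. For vectors in the natural cone, the squared distance is bounded by the norm distance of their states \cite[Thm.~2.5.31]{BR87}. Together with b), this gives
\[
 \kappa(r)^2\leq\|(\om-\om\circ\beta)|_{\R_r}\|\,.
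\]
The algebra $\bigcap_r\N(re)$ commutes with all local observables of the free field and is therefore trivial. Using $\R_1\cong\N(e)\ot\N'$, we find $\bigcap_r\R_r=\N'$. If the right hand side did not tend to zero, there would be contractions $X_r\in\R_r$ on which the normal functional $\om-\om\circ\beta$ stays away from zero. A weak limit point of the $X_r$ lies in $\N'$, where this functional vanishes, which is a contradiction.
\end{proof}

\subsection{Iterated twisted products}

Let $\Ll$ be a Borchers triple with grading $V$, and put $\Pi_\pm:=\frac12(1\pm V)$. The bicharacter $(q,q')\mapsto(-1)^{qq'}$ of the two charges $V$ and $\Gamma$ is represented by the selfadjoint unitary
\begin{align}
 F:=\Pi_+\ot1+\Pi_-\ot\Gamma\,.
\end{align}
It commutes with the translations, and acts trivially on product vectors in which one of the factors is the vacuum. One computes
\begin{align}\label{twisted}
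 n^F:=F(1\ot n)F=1\ot n_++V\ot n_-\,,\qquad F(X\ot1)F=X_+\ot1+X_-\ot\Gamma\,.
\end{align}
So each component of fixed charge is multiplied by the symmetry which this charge selects. This is the counterpart of the formula $\tilde\phi^\theta(p)=\tilde\phi(p)e^{-\frac i2p\theta P}$ for the deformed fields in \cite{GL08}.

\begin{definition}{\bf (Twisted tensor product)}\\
The twisted tensor product of $\Ll$ and $\N$ is the von Neumann algebra
\begin{align}
 \Ll\tw\N:=(\Ll\ot1)\vee F(1\ot\N)F\,.
\end{align}
The same notation is used for subalgebras which are invariant under the gradings.
\end{definition}

By Lemma \ref{lem:basic} below, $\Ll\tw\N$ is again a Borchers triple, so the operation can be repeated.

\begin{definition}\label{def:deformed}{\bf (The deformed theory)}\\
Let $(\M_0,U_0,\Om)$ be a Borchers triple on $\Hil_0$, and let $m_0,m_1,\ldots>0$. For $k\geq0$, define
\[
 \M_{k+1}:=(\M_k\ot\M_k)\tw\N_{m_k}\quad\text{on}\quad\Hil_{k+1}:=\Hil_k\ot\Hil_k\ot\K\,,
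\]
where $\M_k\ot\M_k$ is graded by the flip $V_k(\Psi\ot\Phi)=\Phi\ot\Psi$. Let $\Hil:=\Hil_0\ot\bigotimes_{k\geq0}(\Hil_k\ot\K)$ be the infinite tensor product with respect to the vacuum vectors, $U$ the product representation, and $\Om$ the product vacuum. The deformed wedge algebra is $\M:=(\bigcup_k\M_k)''$.
\end{definition}

Here $\Hil_k$ is the product of the first factors of $\Hil$. Operators on $\Hil_k$ act on $\Hil$ by tensoring with the identity, so that $\M_k\subset\M_{k+1}$. Vectors in $\Hil_k$ are regarded as vectors in $\Hil$ by tensoring with the vacuum. We denote by $P_k$ the projection onto $\Hil_k$, and by $E_k:\B(\Hil)\to\B(\Hil_k)$ the vacuum expectation in the remaining factors. Then $P_k\to1$ strongly, $E_k$ is a normal conditional expectation commuting with the translations, and $E_k(X)P_k=P_kXP_k$. The relative commutants of $\M_k$ on $\Hil_k$ are written $\A_k(x,y)$.

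\section{The twisted tensor product}\label{sec:product}

Throughout this section, $\Ll$ is a Borchers triple with grading $V$, and $\N$ is a free field.

\begin{lemma}\label{lem:basic}{\bf (Basic properties of the twisted tensor product)}
\begin{enumerate}
\item With the product translations and the product vacuum, $\Ll\tw\N$ is a Borchers triple, and $(\Ll\tw\N)(x)=\Ll(x)\tw\N(x)$. Its commutant contains $F(\Ll'\ot1)F$ and $1\ot\N'$.
\item The map $\id\ot\om$ sends $\Ll\tw\N$ onto $\Ll$.
\item For $a\in\overline W\setminus\{0\}$ and $b\in\R_-(a)$, the operator $V\ot b$ commutes with $\A_{\Ll\tw\N}(0,a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The formula for the translates holds because $F$ commutes with the translations. The spectrum condition is clear, and it shows that a vector of total momentum zero has momentum zero in both factors. So the vacuum is unique. The two commutation relations can be read off from \eqref{twisted}. The identities
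\[
 (X\ot1)\,n^F\Om=X\Om\ot n\Om\,,\qquad(1\ot n')F(X'\ot1)F\Om=X'\Om\ot n'\Om
\]
show that $\Om$ is cyclic for the algebra and for its commutant.

b) For $X\in\Ll$ and $n\in\N$ of definite parities, $X\ot1$ and $n^F$ commute or anticommute. The products $(X\ot1)n^F=X\ot n_++XV\ot n_-$ therefore span a $\sigma$-weakly dense $*$-subalgebra. Since $\om(n_-)=0$, they are mapped to $\om(n)X$.

c) For odd $n\in\N(a)$ and $n'\in\N'$, we have $V\ot nn'=n^F(1\ot n')$. The first factor lies in $(\Ll\tw\N)(a)$ and the second in $(\Ll\tw\N)'$. Taking linear combinations and limits gives the claim.
\end{proof}

By c), the twist places the symmetry $V$, up to a factor from the free field, among the operators with which all observables between $0$ and $a$ must commute. For spacelike $a$, this constraint can be met with the help of a disorder operator.

\begin{proposition}\label{prop:loc}{\bf (Localization properties of twisted tensor products)}\\
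Let $x\prec y$, let $\mu\in\G$ be the disorder operator of $\N$ for these points, and put
\begin{align}
 G:=\Pi_+\ot1+\Pi_-\ot\mu\,,\qquad d(X):=G(X\ot1)G=X_+\ot1+X_-\ot\mu\,.
\end{align}
\begin{enumerate}
\item If $u\preceq x$ and $y\preceq v$, the $*$-homomorphism $d$ maps $\A_\Ll(u,v)$ into $\A_{\Ll\tw\N}(u,v)$. Moreover, $\|d(X)\Om\|=\|X\Om\|$, and for every vector $\Psi$,
\begin{align}\label{onestep}
 (d(X)-X\ot1)(\Psi\ot\Om)=X_-\Psi\ot(\mu\Om-\Om)\,.
\end{align}
\item If $\Ll$ is hyperfinite, so is $\Ll\tw\N$.
\item If $\Ll$ is regular, so is $\Ll\tw\N$.
\end{enumerate}
\end{proposition}
\begin{proof}
The operator $G$ is a selfadjoint unitary fixing $\Om$. By Lemma \ref{lem:disorder} a),
\begin{align}\label{GF}
 G(1\ot n)G=n^F\quad\text{for }n\in\G\,,\qquad\mu^F=1\ot\mu\,.
\end{align}

a) Let $X\in\A_\Ll(u,v)$. Then also $X_\pm\in\A_\Ll(u,v)$. Since $\mu\in\N(u)$, we have $d(X)\in\Ll(u)\tw\N(u)$, and $d(X)$ clearly commutes with $\Ll(v)\ot1$. For $n\in\N(v)\subset\G$, it commutes with $n^F$ by \eqref{GF}. The two identities are immediate.

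b) For each $V$-invariant von Neumann algebra $\Ll_1\subset\Ll$, we claim that
\begin{align}\label{untwist}
 \Ll_1\tw\G=G(\Ll_1\ot\G)G\,.
\end{align}
By \eqref{GF}, both sides contain the operators $n^F$, $n\in\G$, and in particular $1\ot\mu$. The remaining generators are related by $X_+\ot1=d(X_+)$ and $X_-\ot1=d(X_-)(1\ot\mu)$, which proves \eqref{untwist}. Now let $\G_l$ be the factor belonging to the points $e/(l+1)\prec e/l$. The $\G_l$ increase and generate $\N$. Hence $\Ll\tw\N$ is generated by the increasing sequence of hyperfinite algebras $\Ll\tw\G_l\cong\Ll\ot\G_l$.

c) Let $\nu\in\F$ be the disorder operator of $\Ll$ for $x\prec y$. By \eqref{untwist},
\[
 \Ll(y)\tw\N(y)\subset G(\Ll(y)\ot\G)G\subset G(\F\ot\G)G\subset G(\Ll(x)\ot\G)G\subset\Ll(x)\tw\N(x)\,,
\]
and the algebra in the middle is a type I factor.

To prove cyclicity, define for $n\in\A_\N(x,y)$
\[
 \hat n:=1\ot n_++\nu V\ot n_-=n_+^F+(\nu\ot1)\,n_-^F\in\Ll(x)\tw\N(x)\,.
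\]
Since $\nu V$ commutes with $\Ll(y)$ and with $V$, the operator $\hat n$ commutes with $\Ll(y)\tw\N(y)$. So $\hat n\in\A_{\Ll\tw\N}(x,y)$. If $X\in\A_\Ll(x,y)$ and $n$ have the parities $(-1)^i$ and $(-1)^j$, where $i,j\in\{0,1\}$, then
\[
 d(X)\,\hat n\,\Om=X\nu^j\Om\ot\mu^i n\Om\,.
\]
The vector $\nu^j\Om$ is even, and it is cyclic for $\A_\Ll(x,y)$ because $\nu$ normalizes this algebra. The unitary $\mu^i$ is even as well. Hence the above vectors are total in the subspace with parities $(-1)^i,(-1)^j$, for all four choices of $i,j$.
\end{proof}

Part c) is essentially a special case of the results of \cite{Tan14}. For the limit, we will need in addition the explicit formula \eqref{onestep}.

\section{The deformed theories}\label{sec:deformed}

We now study the algebra $\M$ of Definition \ref{def:deformed}. Subsection \ref{sec:triple} shows that it defines a wedge-local theory. The observables on light rays and in double cones are determined in Subsections \ref{sec:null} and \ref{sec:cones}, and Subsection \ref{sec:limit} compares the deformed theory with the undeformed one.

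\subsection{Vacuum, spectrum and hyperfiniteness}\label{sec:triple}

\begin{proposition}\label{prop:triple}{\bf (The deformed Borchers triple)}
\begin{enumerate}
\item $(\M,U,\Om)$ is a Borchers triple, and $\M$ is a factor of type III$_1$.
\item $E_k(\M)=\M_k$, and $E_k(\A(x,y))\subset\A_k(x,y)$ for all $x\preceq y$.
\item If $\M_0$ is hyperfinite, so is $\M$. If $\M_0$ is regular, so is every $\M_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) The subspaces $\Hil_k$ reduce $U$ and have dense union. So the continuity of $U$, the spectrum condition, the uniqueness and cyclicity of $\Om$, and the inclusions $\M(x)\subset\M$ for $x\in\overline W$ are inherited from the $\M_k$.

It remains to show that $\Om$ is separating. Let $Y_k$ lie in the commutant of $\M_k$ on $\Hil_k$, and put $Y_{j+1}:=F_j(Y_j\ot1\ot1)F_j$ for $j\geq k$, with $F_j$ the twist of the $j$-th step. By Lemma \ref{lem:basic} a), $Y_j$ commutes with $\M_j$ for all $j\geq k$. As $F_j$ acts trivially on $\Hil_j$, we have $Y_{j+1}\Psi=Y_j\Psi$ for $\Psi\in\Hil_j$. The bounded sequence $Y_j$ therefore converges strongly to some $Y\in\M'$ with $Y\Om=Y_k\Om$. Thus the closure of $\M'\Om$ contains every $\Hil_k$. The statement about the type holds for all nontrivial Borchers triples.

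b) Lemma \ref{lem:basic} b) gives $E_j(\M_{j+1})=\M_j$. By iteration and normality, $E_k(\M)=\M_k$, and hence $E_k(\M(x))=\M_k(x)$. Since $E_k$ is a bimodule map over $\M_k(y)\subset\M(y)$, it sends $\M(y)'$ into $\M_k(y)'$.

c) Both properties pass from $\M_k$ to $\M_k\ot\M_k$, and then to $\M_{k+1}$ by Proposition \ref{prop:loc}. Hyperfiniteness also passes to the increasing union.
\end{proof}

Note that $U$ is a tensor product of copies of $U_0$ and of free field representations. In particular, if $U_0$ has a mass gap and $\inf_jm_j>0$, then $U$ has a mass gap.

\subsection{Localization on light rays}\label{sec:null}

The flip $V_j$ moves a vector $\Phi\in\Hil_j$ into the second copy of $\Hil_j$. For large $j$, it thus looks like the projection onto the vacuum when tested with fixed vectors. Together with Lemma \ref{lem:basic} c), this leads to the following criterion, in which $\M_0$ is arbitrary.

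\begin{proposition}\label{prop:trivial}{\bf (Triviality of relative commutants)}\\
Let $a\in\overline W\setminus\{0\}$. If $\sum_j\kappa_{m_j}(a)^2=\infty$, then $\A(0,a)=\Cl1$.
\end{proposition}
\begin{proof}
For each $j$, choose a selfadjoint $b_j$ in the space $\R_-(a)$ of $\N_{m_j}$ such that $\|b_j\Om\|\leq1$ and $c_j:=\om(b_j)\geq\frac12\kappa_{m_j}(a)$. Put $B_j:=V_j\ot b_j\in\B(\Hil_{j+1})$ and $Q_j:=P_{j+1}-P_j$. For $\Phi\in\Hil_j$, we have $B_j\Phi=\Om\ot\Phi\ot b_j\Om$, and therefore
\begin{align}\label{Bj}
 B_j\Phi=c_j\langle\Om,\Phi\rangle\,\Om+Q_jB_j\Phi\,,\qquad\|B_j\Phi\|\leq\|\Phi\|\,.
\end{align}
Let $X\in\A(0,a)$, $\Phi\in\Hil_k$ and $j\geq k$. By Proposition \ref{prop:triple} b) and Lemma \ref{lem:basic} c), $E_{j+1}(X)$ commutes with $B_j$. Since $\Om$, $\Phi$, $B_j\Om$ and $B_j\Phi$ all lie in $\Hil_{j+1}$, it follows that
\[
 \langle X^*\Phi,B_j\Om\rangle=\langle B_j\Phi,X\Om\rangle\,.
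\]
Inserting \eqref{Bj} on both sides yields
\[
 c_j\,\big|\langle\Phi,X\Om\rangle-\om(X)\langle\Phi,\Om\rangle\big|\leq\|Q_jX^*\Phi\|+\|\Phi\|\,\|Q_jX\Om\|\,.
\]
The projections $Q_j$ are mutually orthogonal, so the right hand side is square summable in $j$. The sequence $c_j$ is not, and hence $\langle\Phi,X\Om\rangle=\om(X)\langle\Phi,\Om\rangle$. As $k$ and $\Phi$ were arbitrary and $\Om$ is separating, $X=\om(X)1$.
\end{proof}

This answers Q1).

\begin{theorem}\label{thm:singular}{\bf (Singular inclusions of the hyperfinite factor)}\\
For every $\M_0$, all masses $m_j$, and every lightlike $a\in\overline W\setminus\{0\}$, the half-sided modular inclusion $\M(a)\subset\M$ is singular. If $\M_0$ is hyperfinite, then $\M$ and $\M(a)$ are hyperfinite factors of type III$_1$.

In particular, every ergodic half-sided modular inclusion of hyperfinite factors embeds, with a vacuum preserving conditional expectation, into an ergodic singular one of hyperfinite factors.
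\end{theorem}
\begin{proof}
By Lemma \ref{lem:kappa} a), $\kappa_{m_j}(a)$ is a positive constant, so Proposition \ref{prop:trivial} applies. The inclusion is proper. Otherwise $U(a)$ would commute with $\Delta^{it}$, and Borchers' theorem would give $U(a)=1$, which is false for a free field. Hyperfiniteness was shown in Proposition \ref{prop:triple}.

For the last statement, take for $\M_0$ the triple of the given inclusion, and use the expectation $E_0$. The generator of $t\mapsto U(ta)$ is a sum of generators of one sign, each of which has only the vacuum in its kernel. Hence the new inclusion is ergodic.
\end{proof}

The idea of proving singularity by approximating the vacuum projection with elements of $\M(a)\vee\M'$ is due to Lechner and Scotford \cite{LS22}, who obtain the approximants from the warping by translations. Infinitely many copies of one theory are also used in \cite{LTU19}, in a free product. In our construction, every single step involves only a finite group, and this is why hyperfiniteness is retained.

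\subsection{Localization in double cones}\label{sec:cones}

From now on, $\M_0$ is assumed to be regular. For $r>0$, we put
\begin{align}\label{eta}
 s_k(r):=4\sum_{j\geq k}\kappa(m_jr)^2\,,\qquad\eta_k(r):=s_k(r)^{1/2}+\tfrac12s_k(r)\,.
\end{align}
If $s_0(r)<\infty$, then $\eta_k(r)\to0$ as $k\to\infty$, and the dressing of Proposition \ref{prop:loc} can be carried out infinitely often.

\begin{proposition}\label{prop:dress}{\bf (Infinite dressing of local observables)}\\
Let $x\prec y$ and $r=|y-x|$, and assume $s_0(r)<\infty$. For $u\preceq x$ and $y\preceq v$, there are normal unital $*$-homomorphisms $D_k:\A_k(u,v)\to\A(u,v)$ with the following properties. The operator $D_k(X)$ depends on $x,y$, but not on $u,v$, and
\begin{enumerate}
\item $\|(D_k(X)-X)\Psi\|\leq\eta_k(r)\,\|X\|\,\|\Psi\|$ for $\Psi\in\Hil_k$,
\item $\|(D_k(X)-X)\Om\|\leq\eta_k(r)\,\|X\Om\|$,
\item $D_kE_k(X)\to X$ strongly as $k\to\infty$, for every $X\in\A(u,v)$.
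\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mu_j$ be the disorder operator of $\N_{m_j}$ for $x\prec y$, and $d_j$ the corresponding map from Proposition \ref{prop:loc}. By Lemma \ref{lem:kappa} b), $\eps_j:=\|\mu_j\Om-\Om\|\leq2\kappa(m_jr)$. Since $\mu_j$ is a selfadjoint unitary,
\[
 \mu_j\Om-\Om=-\tfrac12\eps_j^2\,\Om+\zeta_j\,,\qquad\zeta_j\perp\Om\,,\quad\|\zeta_j\|\leq\eps_j\,.
\]
For $X\in\A_k(u,v)$, define $X_k:=X$ and $X_{j+1}:=d_j(X_j\ot1)\in\A_{j+1}(u,v)$. Then $\|X_j\|=\|X\|$ and $\|X_j\Om\|=\|X\Om\|$ for all $j\geq k$.

Let $\Psi\in\Hil_l$, where $l\geq k$. For $j\geq l$, equation \eqref{onestep} reads
\[
 (X_{j+1}-X_j)\Psi=-\tfrac12\eps_j^2\,\Phi_j\ot\Om+\Phi_j\ot\zeta_j\,,\qquad\Phi_j:=(X_j\ot1)_-(\Psi\ot\Om)\,.
\]
We have $\|\Phi_j\|\leq\|X\|\,\|\Psi\|$, and $\|\Phi_j\|\leq\|X\Om\|$ if $\Psi=\Om$. The vectors $\Phi_j\ot\zeta_j$ lie in $\Hil_{j+1}\ominus\Hil_j$ and are therefore mutually orthogonal. Summing over $j$, we obtain
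\[
 \|(X_J-X_l)\Psi\|\leq\eta_l(r)\,\sup_j\|\Phi_j\|\,,\qquad J\geq l\,.
\]
Hence the bounded sequence $X_j$ converges strongly to an operator $D_k(X)$, and a) and b) hold.

The same applies to $X^*$, so $D_k$ is a unital $*$-homomorphism. It is normal because $\|D_k(X)\Om\|=\|X\Om\|$ and $\Om$ is separating for $\M(u)$. Indeed, each $X_j$ lies in $\M(u)$, and it commutes with $\M_l(v)$ as soon as $j\geq l$. This also shows that $D_k(X)\in\A(u,v)$.

For c), note that $E_k(X)\in\A_k(u,v)$ and $E_k(X)\Om=P_kX\Om$. By b),
\[
 \|D_kE_k(X)\Om-X\Om\|\leq\eta_k(r)\,\|X\Om\|+\|(1-P_k)X\Om\|\longrightarrow0\,.
\]
For a bounded sequence in $\M(u)$, convergence on $\Om$ implies strong convergence.
\end{proof}

\begin{theorem}\label{thm:01}{\bf (Zero-one law for the local algebras)}\\
Let $O$ be a double cone of width $r$. If $\sum_j\kappa(m_jr)^2=\infty$, then $\A(O)=\Cl1$. Otherwise, $\Om$ is cyclic for $\A(O)$, and $\A(O)$ is hyperfinite.
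\end{theorem}
\begin{proof}
The first case is Proposition \ref{prop:trivial}. In the second case, let $\A(O)=\A(x,y)$, $\Psi\in\Hil_l$ and $k\geq l$. Since $\M_k$ is regular, $\Psi$ lies in the closure of $\A_k(x,y)\Om$. By Proposition \ref{prop:dress} b), its distance from $\A(O)\Om$ is at most $\eta_k(r)\|\Psi\|$. Letting $k\to\infty$ proves cyclicity.

The commutant of $\A_k(x,y)$ is isomorphic to $\M_k(y)\ot\M_k(x)'$, so $\A_k(x,y)$ is semidiscrete. By Proposition \ref{prop:dress} c), the identity map of $\A(O)$ is a pointwise limit of normal unital completely positive maps which factor through these algebras. Hence $\A(O)$ is semidiscrete as well.
\end{proof}

The alternative is of the same kind as Kakutani's for infinite product measures \cite{Kak48}. If the masses $m_j$ are bounded, the series diverges for every $r$, and we obtain a hyperfinite wedge algebra without any local observables. In the opposite regime, we arrive at the answer to Q2).

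\begin{theorem}\label{thm:main}{\bf (Local theories without observables on light rays)}\\
There are masses $m_j$ such that $\sum_j\kappa(m_jr)^2<\infty$ for all $r>0$. For any such sequence and any regular $\M_0$, the local, Poincar\'e covariant net $O\mapsto\A(O)$ has the following properties.
\begin{enumerate}
\item The vacuum is cyclic for every $\A(O)$, and all double cone and wedge algebras are hyperfinite.
\item $\M$ and $\M'$ are generated by the algebras of the double cones in $W$ and $-W$, respectively, and Haag duality $\A(O)'=\A(O')$ holds.
\item The net is additive: $\A(u,v)=\A(u,y)\vee\A(x,v)$ whenever $u\prec x\prec y\prec v$.
\item For every compact lightlike segment $I$,
\[
 \bigcap_{O\supset I}\A(O)=\Cl1\,.
\]
\end{enumerate}
If $\M_0=\N_m$ and $m_j\geq2m$, the mass spectrum is contained in $\{0\}\cup\{m\}\cup[2m,\infty)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:kappa} c), we can choose $m_j$, as large as we wish, with $\kappa(m_j/(j+1))\leq2^{-j}$. Since $\kappa$ is non-increasing, the series then converges for every $r>0$.

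a) follows from Theorem \ref{thm:01} and Proposition \ref{prop:triple} c).

b) The subalgebra of $\M$ generated by the $\A(O)$, $O\subset W$, is invariant under the boosts $\Delta^{it}$ and has $\Om$ as a cyclic vector. By Takesaki's theorem on conditional expectations \cite{Tak}, it equals $\M$. The same argument applies to $\M'$. Hence $\A(x,y)'=\M(x)'\vee\M(y)$ is generated by the algebras of the double cones in the causal complement $O'$.

c) We first prove the equality for $\A_k$, following \cite{Mue98b}. Choose a type I factor between $\M_k(y)$ and $\M_k(x)$, and factorize $\Hil_k$ so that it takes the form $\B(\Hil')\ot1$. Then $\M_k(u)=\B(\Hil')\ot\mathcal{T}$ and $\M_k(v)=\mathcal{S}\ot1$ with von Neumann algebras $\mathcal{S},\mathcal{T}$. Thus $\A_k(u,v)=\mathcal{S}'\ot\mathcal{T}$, where $1\ot\mathcal{T}\subset\A_k(u,y)$ and $\mathcal{S}'\ot1\subset\A_k(x,v)$.

Now let $D_k$ be the dressing belonging to the overlap $x\prec y$. This one normal homomorphism maps $\A_k(u,y)$ into $\A(u,y)$ and $\A_k(x,v)$ into $\A(x,v)$. It therefore maps $\A_k(u,v)$ into $\A(u,y)\vee\A(x,v)$, and the claim follows from Proposition \ref{prop:dress} c).

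d) Each such segment is a translate of $[0,a]$ for some lightlike $a\in\overline W$. So the claim follows from \eqref{segment} and Theorem \ref{thm:singular}.

The last statement holds because $U$ is then a tensor product of free field representations with the masses $m$ and $m_j$.
\end{proof}

By repeated use of c), each $\A(O)$ is generated by the algebras of arbitrarily small double cones along the base of $O$. Thus arbitrarily thin neighborhoods of a spacelike segment carry all observables of its causal completion, whereas a lightlike segment carries none.

\subsection{The undeformed limit}\label{sec:limit}

The observables $\A_0(O)$ of the initial theory reappear in $\A(O)$ in dressed form. For each double cone $O$, let $D^O$ be the map $D_0$ of Proposition \ref{prop:dress}, with $x,y$ the two spacelike corners of $O$.

\begin{proposition}{\bf (Approximation of the undeformed theory)}\\
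Let $s_0(r)<\infty$, let $O_1,\dots,O_n$ be double cones of width at least $r$, and let $X_i\in\A_0(O_i)$. Then
\begin{align}
 \big|\om\big(D^{O_1}(X_1)\cdots D^{O_n}(X_n)\big)-\om(X_1\cdots X_n)\big|\leq n\,\eta_0(r)\prod_{i=1}^n\|X_i\|\,.
\end{align}
If all $m_j$ are replaced by $\lambda m_j$, then $\eta_0(r)\to0$ as $\lambda\to\infty$.
\end{proposition}
\begin{proof}
Replace the factors $D^{O_i}(X_i)$ by $X_i$ one at a time, beginning on the right. In each step the difference $D^{O_i}(X_i)-X_i$ acts on the vector $X_{i+1}\cdots X_n\Om\in\Hil_0$, so Proposition \ref{prop:dress} a) applies. The bound holds with the common value $\eta_0(r)$ because $\kappa$ is non-increasing. The second statement follows from Lemma \ref{lem:kappa} c) by dominated convergence in \eqref{eta}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The twisted tensor product of \cite{GL08} preserves the vacuum and the localization in wedges, while it may destroy sharper localization. We have seen that, by iterating a twist of this kind, one can control which sharper localization is lost. Observables on light rays are always removed, and observables in double cones are kept or removed according to the growth of the auxiliary masses. As a result, the hyperfinite factor of type III$_1$ admits singular half-sided modular inclusions, and such inclusions occur in local nets.

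In particular, the existence of a nontrivial chiral theory on a horizon does not follow from locality, covariance, a mass gap, Haag duality, additivity and hyperfiniteness. Nor is it decided by correlation functions measured with finite accuracy above a fixed length, since every regular theory is approximated by theories without observables on light rays.

Two questions are not settled by our arguments. The flips in \eqref{recursion} must be exact symmetries, so each particle of the theory is copied infinitely often. We do not know whether the split property for wedges, or a nuclearity condition, forces the existence of observables on light rays. Moreover, the dressing by disorder operators is particular to two dimensions. A local net in higher dimensions with trivial algebras on null slabs, as expected in \cite{BCFM15}, would require a different construction.

\begin{thebibliography}{99}
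\small
\bibitem{Alb83} P.~M.~Alberti, \emph{A note on the transition probability over $C^*$-algebras}, Lett. Math. Phys. {\bf 7} (1983) 25.
\bibitem{AZ05} H.~Araki and L.~Zsid\'o, \emph{Extension of the structure theorem of Borchers and its application to half-sided modular inclusions}, Rev. Math. Phys. {\bf 17} (2005) 491.
\bibitem{Bor92} H.-J.~Borchers, \emph{The CPT-theorem in two-dimensional theories of local observables}, Commun. Math. Phys. {\bf 143} (1992) 315.
\bibitem{BCFM15} R.~Bousso, H.~Casini, Z.~Fisher and J.~Maldacena, \emph{Entropy on a null surface for interacting quantum field theories and the Bousso bound}, Phys. Rev. D {\bf 91} (2015) 084030.
\bibitem{BR87} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.
\bibitem{BL04} D.~Buchholz and G.~Lechner, \emph{Modular nuclearity and localization}, Ann. Henri Poincar\'e {\bf 5} (2004) 1065.
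\bibitem{Con76} A.~Connes, \emph{Classification of injective factors}, Ann. Math. {\bf 104} (1976) 73.
\bibitem{CL23} R.~Correa da Silva and G.~Lechner, \emph{Modular structure and inclusions of twisted Araki-Woods algebras}, Commun. Math. Phys. {\bf 402} (2023) 2339.
\bibitem{DLM11} C.~Dappiaggi, G.~Lechner and E.~Morfa-Morales, \emph{Deformations of quantum field theories on spacetimes with Killing vector fields}, Commun. Math. Phys. {\bf 305} (2011) 99.
\bibitem{DL84} S.~Doplicher and R.~Longo, \emph{Standard and split inclusions of von Neumann algebras}, Invent. Math. {\bf 75} (1984) 493.
\bibitem{Dri75} W.~Driessler, \emph{Comments on lightlike translations and applications in relativistic quantum field theory}, Commun. Math. Phys. {\bf 44} (1975) 133.
\bibitem{GL08} H.~Grosse and G.~Lechner, \emph{Noncommutative deformations of Wightman quantum field theories}, JHEP {\bf 09} (2008) 131.
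\bibitem{GLRV01} D.~Guido, R.~Longo, J.~E.~Roberts and R.~Verch, \emph{Charged sectors, spin and statistics in quantum field theory on curved spacetimes}, Rev. Math. Phys. {\bf 13} (2001) 125.
\bibitem{GLW98} D.~Guido, R.~Longo and H.-W.~Wiesbrock, \emph{Extensions of conformal nets and superselection structures}, Commun. Math. Phys. {\bf 192} (1998) 217.
\bibitem{Haa87} U.~Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type III$_1$}, Acta Math. {\bf 158} (1987) 95.
\bibitem{Kak48} S.~Kakutani, \emph{On equivalence of infinite product measures}, Ann. Math. {\bf 49} (1948) 214.
\bibitem{Lec15} G.~Lechner, \emph{Algebraic constructive quantum field theory: Integrable models and deformation techniques}, arXiv:1503.03822.
\bibitem{LS22} G.~Lechner and C.~Scotford, \emph{Deformations of half-sided modular inclusions and non-local chiral field theories}, Commun. Math. Phys. {\bf 391} (2022) 269.
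\bibitem{Lon79} R.~Longo, \emph{Notes on algebraic invariants for non-commutative dynamical systems}, Commun. Math. Phys. {\bf 69} (1979) 195.
\bibitem{LTU19} R.~Longo, Y.~Tanimoto and Y.~Ueda, \emph{Free products in AQFT}, Ann. Inst. Fourier {\bf 69} (2019) 1229.
\bibitem{Mue98a} M.~M\"uger, \emph{Quantum double actions on operator algebras and orbifold quantum field theories}, Commun. Math. Phys. {\bf 191} (1998) 137.
\bibitem{Mue98b} M.~M\"uger, \emph{Superselection structure of massive quantum field theories in 1+1 dimensions}, Rev. Math. Phys. {\bf 10} (1998) 1147.
\bibitem{Rag82} G.~A.~Raggio, \emph{Comparison of Uhlmann's transition probability with the one induced by the natural cone of von Neumann algebras in standard form}, Lett. Math. Phys. {\bf 6} (1982) 233.
\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras II, III}, Springer, 2003.
\bibitem{Tan14} Y.~Tanimoto, \emph{Construction of two-dimensional quantum field models through Longo-Witten endomorphisms}, Forum Math. Sigma {\bf 2} (2014) e7.
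\bibitem{Wie93} H.-W.~Wiesbrock, \emph{Half-sided modular inclusions of von Neumann algebras}, Commun. Math. Phys. {\bf 157} (1993) 83.
\end{thebibliography}

\end{document}
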